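# A short proof of the existence of large periodic patterns in a three-component reaction-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Derks, van Heijster and Lloyd described three families of stationary periodic patterns in a singularly perturbed three-component reaction-diffusion system: spikes, fronts between flat states, and fronts between slowly varying states. We derive all three existence theorems from one contraction argument for a scalar integral equation. For the fronts, we prescribe the position of the interface and treat the constant forcing term as an unknown. The linearisation then has a uniformly bounded inverse, so the lowest order profile is an adequate starting point. The intermediate value theorem restores the given forcing. We also prove the co-periodic stability criterion. No invariant manifolds or higher order matching are needed.

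**AMS subject classifications.** 34E15, 35B25, 35B35, 35B36, 35K57

## 1 Introduction

Periodic patterns of large amplitude can often be described explicitly when one component of a reaction-diffusion system diffuses much more slowly than the others. Narrow transitions then alternate with regions of gradual change, and each piece solves a simple limiting equation. Most of the work lies in showing that a true solution exists near the assembled pieces. This paper gives a short way of doing so for the system

$$
\begin{aligned}
u_t&=\varepsilon^2u_{xx}+u-u^3-(Av+Bw+C),\\
\tau v_t&=v_{xx}+u-v,\\
\theta w_t&=D^2w_{xx}+u-w,
\end{aligned}\tag{1}
$$

with $0<\varepsilon\ll1$, which goes back to a model of gas discharges [16].

Localized pulses of (1) with $A,B,C=\mathcal O(\varepsilon)$ were constructed in [2], and their stability was determined in [7]. Periodic patterns in that regime were treated with an action functional in [6]. Brown, Derks, van Heijster and Lloyd [1] allowed $A$ to be of order one and stated three theorems on periodic patterns. They build singular orbits in a six-dimensional phase space. For persistence they appeal to Fenichel theory and to an adaptation of the manifold-tracking argument of [2], omitting the technical details. For stability they refer to [6].

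There is also a classical analytic approach to transition layers. One either glues boundary layer solutions at an unknown point [3, 11], or combines an improved approximation with a spectral Lyapunov–Schmidt reduction [4, 15]; see [5] for a recent nonlocal example. The obstacle in these constructions is the small eigenvalue associated with moving the interface.

We remove that eigenvalue from the existence problem by fixing the interface and solving for $C$. One estimate in the maximum norm then covers all three patterns, and it remains only to check a linear second order ODE for each of them. For the third pattern this check follows from concavity, for either sign of $A$.

Several ingredients are borrowed. Proving a uniform linear estimate by rescaling and contradiction, and then applying a contraction, is a well-known scheme; see Magnus [9], Omel'chenko and Recke [14], and the account in [12]. Freeing a parameter is a standard device too, used for example for a reduced layer problem in [10]. Our stability proof uses the concentration of the critical eigenfunction to a point mass, an idea of Nishiura and Fujii [13]. The time map and ground state arguments below are classical.

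Section 2 states the results. Section 3 contains the common persistence argument. We apply it to spikes in section 4 and to fronts in section 5, and close with a brief discussion. Appendix A, which the proofs do not use, shows why two details of the statements in [1] need adjusting.

## 2 Existence and stability results

We work in the parameter regime of [1].

**Assumption 1.** $A=A_0+\varepsilon A_1$, $B=\varepsilon B_1$ and $C=\varepsilon C_1$. The real numbers $A_0,A_1,B_1,C_1$, as well as $D>1$ and $L,\tau,\theta>0$, are independent of $\varepsilon$.

A *pattern* is an even, $2L$-periodic, stationary solution of (1). In the theorems, errors are uniform on $[-L,L]$, and those for $v$ and $w$ hold in $C^1$. We write $T(\xi)=\tanh(\xi/\sqrt2)$.

The first result concerns patterns with one fast transition.

**Theorem 1.** *Under Assumption 1, let $0<A_0<2/3$, $a=\sqrt{1-A_0}$ and $\kappa=\sqrt{2-3A_0}$. For all small $\varepsilon>0$ and each choice of sign, there is a pattern with*

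$$u=\pm u_h(x/\varepsilon)+\mathcal O(\varepsilon),\qquad v=\pm a+\mathcal O(\varepsilon),\qquad w=\pm a+\mathcal O(\varepsilon).$$

*Here*

$$u_h(\xi)=a-\frac{\kappa^2}{a+\sqrt{A_0/2}\,\cosh\kappa\xi}$$

*is the even solution of $u''+u-u^3=A_0a$ that is homoclinic to $a$.*

The second concerns two fast transitions between flat states. Put

$$M(z)=A_1\frac{\sinh z}{\sinh L}+B_1\frac{\sinh(z/D)}{\sinh(L/D)}$$

and, for $0<s<L$,

$$
Y_{d,s}(x)=\begin{cases}
-1+\dfrac{2\sinh((L-s)/d)}{\sinh(L/d)}\cosh\dfrac xd,&|x|\le s,\\[3mm]
1-\dfrac{2\sinh(s/d)}{\sinh(L/d)}\cosh\dfrac{L-|x|}d,&s\le|x|\le L.
\end{cases}
$$

**Theorem 2.** *Under Assumption 1, let $A_0=0$. Let $x^{**}\in(0,L)$ be a root of the Melnikov condition*

$$M(L-2x^{**})+C_1=0\tag{2}$$

*at which the left side changes sign. For all small $\varepsilon>0$ there are a point $s_\varepsilon=x^{**}+\mathcal O(\varepsilon)$ and a pattern with*

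$$u=1+T\Big(\frac{x-s_\varepsilon}\varepsilon\Big)-T\Big(\frac{x+s_\varepsilon}\varepsilon\Big)+\mathcal O(\varepsilon),\qquad v=Y_{1,x^{**}}+\mathcal O(\varepsilon),\qquad w=Y_{D,x^{**}}+\mathcal O(\varepsilon).$$

*In particular, $N$ such roots give $N$ patterns.*

*On $2L$-periodic functions, the linearisation about the pattern has the translation eigenvalue $0$ and a real eigenvalue*

$$\lambda=-3\sqrt2\,\varepsilon^2M'(L-2x^{**})+o(\varepsilon^2).\tag{3}$$

*All further eigenvalues, counted with multiplicity, have real part below a negative constant independent of $\varepsilon$. Thus the pattern is co-periodically spectrally stable if $M'(L-2x^{**})>0$ and unstable if $M'(L-2x^{**})<0$.*

The third concerns two fast transitions between slowly varying states.

**Theorem 3.** *Under Assumption 1, let $A_0\ne0$. Suppose that $A_0<2/3$, or that*

$$A_0\ge\frac23\quad\text{and}\quad L<L_{\max}(A_0):=6\log\frac{\sqrt6+\sqrt{9A_0-2}}{\sqrt2+\sqrt{9A_0-6}}.$$

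*Then the system*

$$\bar u'=-\frac{A_0\bar q}{3\bar u^2-1},\qquad \bar q'=\frac{(1-A_0)\bar u-\bar u^3}{A_0}\tag{4}$$

*has a solution on $(-L/2,L/2)$ such that $\bar u<-1/\sqrt3$ is even and tends to $-1$ at both ends. On this interval set $\bar v=(\bar u-\bar u^3)/A_0$ and*

$$\bar w(x)=\frac{\cosh(x/D)}{D\cosh(L/(2D))}\int_0^{L/2}\sinh\Big(\frac{L-2t}{2D}\Big)\bar u(t)\,dt-\frac1D\int_0^x\sinh\Big(\frac{x-t}D\Big)\bar u(t)\,dt.\tag{5}$$

*Extend $\bar u,\bar v,\bar w$ so that they change sign under translation by $L$. For all small $\varepsilon>0$ there are a point $s_\varepsilon=L/2+\mathcal O(\varepsilon)$ and a pattern with*

$$u=T\Big(\frac{|x|-s_\varepsilon}\varepsilon\Big)+\bar u-\operatorname{sign}\bar u+\mathcal O(\varepsilon),\qquad v=\bar v+\mathcal O(\varepsilon),\qquad w=\bar w+\mathcal O(\varepsilon).$$

The function $\bar u-\operatorname{sign}\bar u$ is Lipschitz and vanishes at $\pm L/2$. The last formula therefore gives the tanh profiles inside the transitions and $\bar u$ away from them.

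**Remark 1.** These are Theorems 1–3 of [1], numbered as in the arXiv version, with the following clarifications.

- The range $0<A_0<2/3$ for Theorem 1 is given in sections 4 and 5 of [1]. Using $A$ instead of $A_0$ in the profiles changes them by $\mathcal O(\varepsilon)$.
- The fronts in [1] are centred at their limiting positions. A uniform $\mathcal O(\varepsilon)$ error in general requires the shift to $s_\varepsilon$; see Appendix A.
- The sign change in Theorem 2 excludes only the double roots of (2). These are not excluded in [1], but Appendix A shows that the conclusion can be false there.
- The stability condition is printed in [1] as $dM/dz<0$. By (3), this inequality is correct if the derivative is taken with respect to $x^{**}$ rather than $z$. As $L\to\infty$, the leading term of (3) becomes the pulse eigenvalue of [7]. Only the stability statement uses that $\tau$ and $\theta$ are fixed.

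## 3 Singular patterns and their persistence

### 3.1 A scalar equation

We identify functions on $[0,L]$ with their even $2L$-periodic extensions. Let $X=C[0,L]$ with the maximum norm $\|\cdot\|$, and let $\|\cdot\|_p$ be the norm of $L^p(0,L)$.

The operator $G_d=(1-d^2\partial_x^2)^{-1}$ is convolution with $e^{-|x|/d}/(2d)$. It is compact on $X$, and the form of the kernel gives

$$\|G_df\|\le\|f\|,\qquad \|G_df-f\|\le d\operatorname{Lip}(f),\qquad \|G_df\|_{C^1}\le \mathrm{const}(d,L)\,\|f\|_1.\tag{6}$$

Patterns are exactly the triples $(u,G_1u,G_Du)$ for which $u\in X$ solves

$$F(u,C):=u-G_\varepsilon\big(2u-u^3-AG_1u-BG_Du-C\big)=0.\tag{7}$$

### 3.2 The singular limit

A *singular pattern* consists of a position $s$, a fast profile $P$, a Lipschitz function $b$ with $b(s)=0$, and a constant $\bar C$. We allow two types:

- a *spike* has $s=0$, $P=u_h$, $b=0$ and $\bar C=0$;
- a *front* has $0<s<L$ and $P=T$.

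On $[0,L]$, let $P_\infty=a$ for a spike and $P_\infty=\sigma_s:=\operatorname{sign}(x-s)$ for a front. We require the slow profile $\bar u=P_\infty+b$ to satisfy

$$\bar u-\bar u^3=K:=A_0G_1\bar u+\bar C,\qquad 3\bar u^2-1\ge\mu>0\qquad(x\ne s).\tag{8}$$

Letting $x\to s$ gives $K(s)=P_\infty-P_\infty^3$, so $P''+P-P^3=K(s)$. Our approximate solution on $[0,L]$ is

$$U=P_\varepsilon+b,\qquad P_\varepsilon(x)=P\big((x-s)/\varepsilon\big).$$

Since $P$ converges exponentially, $\|U-\bar u\|_1=\mathcal O(\varepsilon)$.

A singular pattern is *nondegenerate* if the problem

$$-k''+\Big(1+\frac{A_0}{3\bar u^2-1}\Big)k=c,\qquad k'(0)=k'(L)=0,\qquad\begin{cases}c=0&\text{for a spike},\\ k(s)=0&\text{for a front},\end{cases}\tag{9}$$

has only the zero solution $(k,c)\in W^{2,\infty}(0,L)\times\mathbb R$.

A *family of fronts* assigns a front to each $s$ near some $s_0$, such that $(b_s,\bar C_s)\in X\times\mathbb R$ is continuous in $s$, with a common Lipschitz bound for the $b_s$ and a common $\mu$. Estimates for a family are uniform in $s$ near $s_0$.

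**Lemma 4.** *Every singular pattern satisfies $\|F(U,\bar C)\|=\mathcal O(\varepsilon)$.*

*Proof.* Put $n(u)=2u-u^3$. The equations for $P$ and $\bar u$ give

$$n(P_\varepsilon)-K(s)=P_\varepsilon-\varepsilon^2P_\varepsilon'',\qquad n(\bar u)-K=\bar u,\qquad n(P_\infty)-K(s)=P_\infty.$$

Hence $n(U)-K=P_\varepsilon-\varepsilon^2P_\varepsilon''+b+\rho$ on $[0,L]$, where

$$\rho=n(P_\varepsilon+b)-n(P_\varepsilon)-n(P_\infty+b)+n(P_\infty)=\mathcal O\big(|b|\,|P_\varepsilon-P_\infty|\big).$$

Now $b=\mathcal O(|x-s|)$, and $P_\varepsilon-P_\infty$ decays exponentially in $|x-s|/\varepsilon$. Thus $\rho=\mathcal O(\varepsilon)$.

The derivative $P_\varepsilon'$ is zero or exponentially small at $0$ and $L$, so $G_\varepsilon(P_\varepsilon-\varepsilon^2P_\varepsilon'')-P_\varepsilon$ is exponentially small. By (6), $G_\varepsilon(n(U)-K)=U+\mathcal O(\varepsilon)$. Finally, (6) also gives $AG_1U+BG_DU+\bar C=K+\mathcal O(\varepsilon)$. ∎

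We need one fact about the fast equation.

**Lemma 5.** *Let $\Phi$ be a bounded solution of $\Phi''+(1-3P^2)\Phi=k_0$ on $\mathbb R$, with $k_0$ constant. If $P=T$, then $k_0=0$. For either profile, $k_0=0$ implies that $\Phi$ is a multiple of $P'$.*

*Proof.* The function $P'$ solves the homogeneous equation, so the Wronskian $\Phi'P'-\Phi P''$ has derivative $k_0P'$. It vanishes at $\pm\infty$, because $\Phi$, $\Phi''$ and hence $\Phi'$ are bounded. For $P=T$, integration gives $2k_0=0$. If $k_0=0$, the Wronskian vanishes identically. ∎

### 3.3 Persistence

**Proposition 6.**

*(a) Given a nondegenerate spike, the equation $F(u,\varepsilon C_1)=0$ has a solution $u=U+\mathcal O(\varepsilon)$ for all small $\varepsilon$.*

*(b) Given a family of fronts that is nondegenerate at $s_0$, there are $\delta,r>0$ with the following property. For all small $\varepsilon$ and all $|s-s_0|\le\delta$, exactly one pair $(u_s,C_s)\in X\times\mathbb R$ satisfies*

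$$F(u_s,C_s)=0,\qquad u_s(s)=0,\qquad\|u_s-U_s\|+|C_s-\bar C_s|\le r\varepsilon.\tag{10}$$

*Moreover, $C_s$ is continuous in $s$.*

*Proof.* For fronts, define maps of $X\times\mathbb R$ into itself by

$$
\begin{aligned}
\mathcal F(\varphi,c)&=\big(F(U+\varphi,\bar C+c),\ \varphi(s)\big),\\
\mathcal L(\varphi,c)&=\big(\varphi-G_\varepsilon[(2-3U^2)\varphi-A_0G_1\varphi-c],\ \varphi(s)\big).
\end{aligned}
$$

For a spike, delete $c$ and the second components, and take $\mathcal F(\varphi)=F(U+\varphi,\varepsilon C_1)$. In both cases, Lemma 4 and (6) give

$$\mathcal F(0)=\mathcal O(\varepsilon),\qquad \mathcal F'(z)=\mathcal L+\mathcal O(\varepsilon+\|z\|).\tag{11}$$

We claim that $\mathcal L^{-1}$ exists and is uniformly bounded for small $\varepsilon$ and $s$ near $s_0$, where $s=s_0=0$ for a spike. Since $\mathcal L$ is the identity plus a compact operator, a uniform lower bound for $\mathcal L$ suffices. If there is none, there are sequences $\varepsilon_j\to0$, $s_j\to s_0$ and $(\varphi_j,c_j)$ with

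$$\|\varphi_j\|+|c_j|\to1,\qquad\mathcal L(\varphi_j,c_j)\to0.$$

Replace $\varphi_j$ by the term $G_{\varepsilon_j}[\cdots]$ in $\mathcal L(\varphi_j,c_j)$, which changes it by $o(1)$. Then $\varphi_j\in C^2(\mathbb R)$ and, uniformly in $x$,

$$\varepsilon_j^2\varphi_j''+(1-3U^2)\varphi_j=k_j+o(1),\qquad k_j:=A_0G_1\varphi_j+c_j.\tag{12}$$

Along a subsequence, $c_j\to c$ and $\varphi_j\to\varphi$ weak-$*$ in $L^\infty$. Hence $k_j\to k=A_0G_1\varphi+c$ uniformly. The functions $\varphi_j(s_j+\varepsilon_j\xi)$ are bounded in $C^2$, so we may also assume that they converge locally uniformly to a bounded function $\Phi$. Passing to the limit in (12) in the sense of distributions, on each of the two scales, gives

$$(1-3\bar u^2)\varphi=k,\qquad\Phi''+(1-3P^2)\Phi=k(s_0).$$

The first identity turns $-k''+k=A_0\varphi+c$ into the differential equation in (9). For a front, the second identity and Lemma 5 give $k(s_0)=0$. Nondegeneracy now yields $k=0$ and $c=0$.

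By Lemma 5, $\Phi$ is a multiple of $P'$. For a front, $\Phi(0)=0\ne P'(0)$. For a spike, $\Phi$ is even and $P'$ is odd. In both cases $\Phi=0$.

Let $x_j\in[0,L]$ maximise $|\varphi_j|$. There $\varphi_j\varphi_j''\le0$, so (12) gives

$$(3U(x_j)^2-1)\|\varphi_j\|\le o(1).$$

Fix $R$ so large that $3U^2-1\ge\mu/2$ wherever $|x-s_j|\ge R\varepsilon_j$ in $[0,L]$. If $x_j$ lies in that region, then $\|\varphi_j\|=o(1)$. Otherwise the same conclusion follows from $\Phi=0$. This contradicts the normalisation and proves the claim.

Choose $r$ with $\|\mathcal L^{-1}\mathcal F(0)\|\le r\varepsilon/2$. By (11), for small $\varepsilon$ the map $z\mapsto z-\mathcal L^{-1}\mathcal F(z)$ has Lipschitz constant at most $1/2$ on the closed ball of radius $r\varepsilon$, and so maps this ball into itself. Its unique fixed point gives (a) and (10).

Finally, fix $\varepsilon$ and let $s_j\to s$. The pairs $(u_{s_j},C_{s_j})$ are precompact because $G_\varepsilon$ is compact. Every limit satisfies (10), so uniqueness gives continuity. ∎

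## 4 Proof of Theorem 1: patterns with one fast transition

The constant $\bar u=a$ satisfies (8), since $a-a^3=A_0a$ and $3a^2-1=2-3A_0>0$. The coefficient of $k$ in (9) is the positive constant $1+A_0/(2-3A_0)$, so the spike is nondegenerate.

Proposition 6(a) provides $u$. As $\|u-a\|_1=\mathcal O(\varepsilon)$, the estimates for $v$ and $w$ follow from (6). For the other sign, apply this result with $-C_1$ in place of $C_1$ and change the signs of $u,v,w$. ∎

## 5 Patterns with two fast transitions

In each of the remaining cases we exhibit a family of fronts, check nondegeneracy, and solve the scalar equation $C_s=\varepsilon C_1$.

### 5.1 Proof of Theorem 2: weak coupling, $A_0=0$

**Existence.** Take $b_s=0$ and $\bar C_s=0$ for $s$ near $x^{**}$, so that $U=T((x-s)/\varepsilon)$. Condition (8) holds. In (9) the differential equation and boundary conditions force $k\equiv c$, and then $k(s)=0$ gives $c=0$. Thus Proposition 6(b) applies.

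Write $u_s=U+\varepsilon\omega$, $\mathcal G=A_1G_1+B_1G_D$ and $k=\mathcal Gu_s+C_s/\varepsilon$. Then $\|\omega\|$ and $\|k\|_{C^1}$ are bounded, and

$$S\omega=k+3\varepsilon U\omega^2+\varepsilon^2\omega^3,\qquad S:=\varepsilon^2\partial_x^2+1-3U^2.\tag{13}$$

Multiply by $U'$ and integrate over $[0,L]$. Since $SU'=0$, the left side contributes only exponentially small boundary terms. The right side contributes $2k(s)+\mathcal O(\varepsilon)$. Hence $k(s)=\mathcal O(\varepsilon)$.

Direct substitution shows that $G_d\sigma_s=Y_{d,s}$, and so $\mathcal G\sigma_s(s)=M(L-2s)$. Since $\|u_s-\sigma_s\|_1=\mathcal O(\varepsilon)$, we obtain

$$C_s/\varepsilon=-M(L-2s)+\mathcal O(\varepsilon).$$

If $x^{**}$ is a simple root of (2), then $C_s-\varepsilon C_1$ has opposite signs at $s=x^{**}\pm R\varepsilon$ for a large fixed $R$. The intermediate value theorem gives $s_\varepsilon$.

For multiple roots, note that $\cosh z/\cosh(z/D)$ has nonzero derivative when $z\ne0$. Every zero $z\ne0$ of $M'$ is therefore simple. A multiple root with a sign change must thus have $x^{**}=L/2$ and $C_1=0$. At $s=L/2$, the map $(u,C)\mapsto(-u(L-\cdot),-C)$ preserves (10). Uniqueness gives $C_{L/2}=0$, and we take $s_\varepsilon=L/2$.

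The stated profile of $u$ differs from $U$ by an exponentially small amount. The estimates for $v$ and $w$ follow from (6).

**Counting the critical eigenvalues.** From now on $s=s_\varepsilon$ and $u=u_s$. The linearisation preserves even and odd perturbations. These two classes correspond to Neumann and Dirichlet conditions on $[0,L]$.

The function $Z=\frac14+|U|-\frac12U^2$ takes values in $[\frac14,\frac34]$ and increases with $|x-s|$. On each side of $s$,

$$SZ=-2|U|^3+\tfrac34U^2-\tfrac14\le-\tfrac{15}{64}\le-\tfrac14Z.$$

Let $\varphi\in H^1(0,L)$ with $\varphi(s)=0$. Expanding $\int(\varphi'-\varphi Z'/Z)^2\ge0$ and integrating by parts on each side gives

$$\varepsilon^2\int_0^L\varphi'^2\ \ge\ \varepsilon^2\Big[\varphi^2\frac{Z'}Z\Big]_0^L-\varepsilon^2\int_0^L\varphi^2\frac{Z''}Z\ \ge\ \int_0^L\Big(1-3U^2+\frac14\Big)\varphi^2.$$

By the min–max principle, $S$ has at most one eigenvalue above $-1/4$ in each class.

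Let $Q=\zeta\,(1-U^2)$, where $\zeta\in C_c^\infty(0,L)$ is fixed and equals $1$ near $x^{**}$. Then $Q$ belongs to both classes and $SQ$ is exponentially small. So that eigenvalue exists and is exponentially small, and its normalised eigenfunction is exponentially close to $Q/\|Q\|_2$ in $L^2$.

Multiply the $v$ and $w$ components of a perturbation by $\sqrt\varepsilon$. The linearisation of (1) becomes the self-adjoint operator

$$\operatorname{diag}\big(S,\ \tau^{-1}(\partial_x^2-1),\ \theta^{-1}(D^2\partial_x^2-1)\big)$$

plus a bounded operator of norm $\mathcal O(\sqrt\varepsilon)$. By the Neumann series for the resolvent, such a perturbation moves the spectrum by at most $\mathcal O(\sqrt\varepsilon)$ and preserves the rank of the spectral projection near $0$; see [8]. Each class therefore has exactly one eigenvalue $\lambda$ with

$$\operatorname{Re}\lambda\ge-\tfrac12\min\{\tfrac14,\tau^{-1},\theta^{-1}\}.$$

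It is algebraically simple, hence real, and tends to $0$. In the odd class it equals $0$, with eigenfunction $(u',v',w')$.

**Computing the even eigenvalue.** We carry out the same calculation in both classes and subtract. Eliminating the slow components of the eigenfunction gives

$$(S-\lambda)\varphi=3(u^2-U^2)\varphi+\varepsilon\mathcal G_\lambda\varphi,\tag{14}$$

where

$$\mathcal G_\lambda=A_1(1+\tau\lambda-\partial_x^2)^{-1}+B_1(1+\theta\lambda-D^2\partial_x^2)^{-1}$$

carries the boundary conditions of the class. The right side of (14) has norm $\mathcal O(\varepsilon)\|\varphi\|_2$. The spectral gap of $S$ thus gives $\lambda=\mathcal O(\varepsilon)$ and, after normalisation,

$$\varphi=Q+\eta,\qquad\eta\perp Q,\qquad\|\eta\|_2=\mathcal O(\varepsilon)\|Q\|_2=\mathcal O(\varepsilon^{3/2}).$$

By (13), Lemma 5 and $\omega(s)=0$, every locally uniform limit of $\omega(s+\varepsilon\xi)$ vanishes. These functions are bounded in $C^2$, so they tend to $0$ locally uniformly. Dominated convergence gives $\|(u^2-U^2)Q\|_2=o(\varepsilon^{3/2})$.

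Next, $Q/\varepsilon$ tends to the point mass $2\sqrt2\,\delta_{x^{**}}$. The kernel of $\mathcal G_\lambda$ converges uniformly to the continuous kernel $g$ of $\mathcal G_0$, and $\|\mathcal G_\lambda Q\|_2=\mathcal O(\varepsilon)$. The inner product of (14) with $Q$ now reads

$$\lambda\|Q\|_2^2=3\int_0^L(U^2-u^2)Q^2\,dx-8\varepsilon^3g(x^{**},x^{**})+o(\varepsilon^3).\tag{15}$$

The integral is the same in both classes. At $(s,s)$, the Neumann and Dirichlet kernels of $(1-d^2\partial_x^2)^{-1}$ differ by

$$\frac{\cosh\frac sd\cosh\frac{L-s}d-\sinh\frac sd\sinh\frac{L-s}d}{d\sinh(L/d)}=\frac{\cosh((L-2s)/d)}{d\sinh(L/d)}.$$

So the two values of $g(x^{**},x^{**})$ differ by $M'(L-2x^{**})$. Subtract (15) for the odd class, where $\lambda=0$, from (15) for the even class. Since $\|Q\|_2^2/\varepsilon\to4\sqrt2/3$, this gives (3). ∎

### 5.2 Proof of Theorem 3: order one coupling, $A_0\ne0$

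For $K<2/(3\sqrt3)$, let $h(K)>1/\sqrt3$ solve $h-h^3=K$. Then $h'=1/(1-3h^2)<0$ and $h''=6h(h')^3<0$. For either sign of $A_0$, the function

$$f(y)=h(A_0y)-y$$

is therefore concave, with $f(0)=1$. Consequently

$$f(y)-yf'(y)\ge1.\tag{16}$$

Moreover $f>0$ on $[0,m_*)$, where $m_*=\sqrt{1-A_0}$ if $A_0<2/3$, and $m_*=2/(3\sqrt3A_0)$ otherwise.

**The time map.** Let $0<m<m_*$ and let $\gamma$ be small. The solution of $y''+f(y)+\gamma=0$ with a maximum of height $m$ falls to $0$ over the distance

$$\Lambda(m,\gamma)=\int_0^m\Big(2\int_y^m(f+\gamma)\Big)^{-1/2}dy=\int_0^1\Big(2\int_t^1\frac{f(mp)+\gamma}m\,dp\Big)^{-1/2}dt.$$

This function is smooth, because the last inner integral is $1-t$ times a smooth positive function. At $\gamma=0$ we have $\Lambda_\gamma<0$, and (16) gives $\Lambda_m>0$. Also $\Lambda(m,0)\to0$ as $m\to0$.

By monotone convergence, $\Lambda(m,0)\to\Lambda(m_*,0)$ as $m\to m_*$. If $A_0<2/3$, then $f$ is smooth at $m_*$ and vanishes there, so this limit is infinite. If $A_0\ge2/3$, substitute $y=(u-u^3)/A_0$. Differentiation verifies that

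$$2\int_y^{m_*}f=\frac{(3u^2-1)^2(6u^2+9A_0-8)}{54A_0^2},$$

and hence

$$\Lambda(m_*,0)=\int_{1/\sqrt3}^1\frac{\sqrt{54}\,du}{\sqrt{6u^2+9A_0-8}}=\frac{L_{\max}(A_0)}2.$$

Under the hypotheses of the theorem there is thus a unique $m_0\in(0,m_*)$ with $\Lambda(m_0,0)=L/2$.

**The family of fronts.** Near $(m_0,0)$, use the energy $e=\int_0^m(f+\gamma)$ as a coordinate in place of $m$, and write $\Lambda=\ell(e,\gamma)$. At this point

$$\ell_e=\frac{\Lambda_m}{f(m_0)}>0,\qquad\ell_\gamma=\Lambda_\gamma-m_0\ell_e<0.$$

The system

$$\ell(e,\gamma)=L-s,\qquad\ell(e,-\gamma)=s$$

has Jacobian determinant $-2\ell_e\ell_\gamma\ne0$. It therefore has a smooth solution $(e(s),\gamma(s))$ for $s$ near $L/2$, with

$$\gamma(L/2)=0,\qquad\gamma'(L/2)=-1/\ell_\gamma\ne0.\tag{17}$$

On $[s,L]$, let $y_s$ be the arc with parameters $(e,\gamma)$ and its maximum at $L$. On $[0,s]$, let $-y_s$ be the arc with parameters $(e,-\gamma)$ and its maximum at $0$. From both sides, $y_s$ vanishes at $s$ with slope $\sqrt{2e}$. Hence $y_s$ is $C^1$ and satisfies Neumann conditions.

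Put $\bar u_s=\sigma_s\,h(A_0|y_s|)$. By construction,

$$\bar u_s-\bar u_s^3=A_0y_s,\qquad y_s-y_s''=\bar u_s+\gamma.$$

Thus $y_s=G_1\bar u_s+\gamma$, and (8) holds with $\bar C_s=A_0\gamma(s)$.

The function $b_s=\bar u_s-\sigma_s$ is a fixed Lipschitz function of $y_s$ and vanishes at $s$. The arcs depend smoothly on $s$, so $b_s(x)$ is Lipschitz in $(s,x)$. We have obtained a family of fronts.

**Nondegeneracy.** Let $y=y_{L/2}$, which is odd about $L/2$. The differential equation in (9) reads $-k''-f'(|y|)k=c$. On $[L/2,L]$, let $\psi$ solve

$$\psi''+f'(y)\psi=0,\qquad\psi(L)=1,\qquad\psi'(L)=0.$$

If $\psi$ had a zero in this interval, its largest zero $x_0$ would give, by (16),

$$0<\int_{x_0}^L\psi\,\big(f(y)-yf'(y)\big)\,dx=\big[y\psi'-y'\psi\big]_{x_0}^L=-y(x_0)\psi'(x_0)\le0.$$

So $\psi>0$ on $[L/2,L]$. Reflect $\psi$ evenly about $L/2$, multiply (9) by $\psi$, and integrate over both halves. The boundary terms cancel, since $k(L/2)=0$ and $k'$ is continuous. Therefore $c\int_0^L\psi=0$, and $c=0$. On each half $k$ is now a multiple of $\psi$, and $k(L/2)=0$ forces $k=0$.

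**Conclusion.** Proposition 6(b) gives $C_s=A_0\gamma(s)+\mathcal O(\varepsilon)$. By (17) and the intermediate value theorem, $C_s=\varepsilon C_1$ at some $s_\varepsilon=L/2+\mathcal O(\varepsilon)$.

Set $\bar u=\bar u_{L/2}$. Since $b_{s_\varepsilon}=b_{L/2}+\mathcal O(\varepsilon)$, the solution $u$ has the stated form. By (6), $v=G_1\bar u+\mathcal O(\varepsilon)$ and $w=G_D\bar u+\mathcal O(\varepsilon)$ in $C^1$.

Here $G_1\bar u=y=\bar v$, and (4) follows with $\bar q=y'$. The function $G_D\bar u$ is even and changes sign under translation by $L$, so it vanishes at $\pm L/2$. Variation of constants identifies it with (5). ∎

## 6 Discussion

The three patterns persist for the same reason. The fast linearisation has only the translation mode, which is excluded by evenness or by fixing the interface, and the slow problem (9) has no kernel. For fronts, the graph of $s\mapsto C_s$ then acts as a bifurcation diagram. Its leading term is $-\varepsilon M(L-2s)$ for weak coupling and $A_0\gamma(s)$ for coupling of order one.

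The argument needs $3\bar u^2-1$ to stay away from zero. It therefore does not describe the spike near $A_0=2/3$ or the fronts near $L=L_{\max}$, where the computations of [1] show new transitions forming. Like [1], we have not considered the stability of the patterns in Theorems 1 and 3.

## Appendix A. The next term in the Melnikov condition

Let $A_0=0$ and let $x^{**}\in(0,L)$ solve (2). Suppose that, along a sequence $\varepsilon\to0$, there are stationary $2L$-periodic solutions with

$$u=T\big((|x|-s)/\varepsilon\big)+\mathcal O(\varepsilon)\quad\text{on }[-L,L],\qquad s\to x^{**}.$$

They need not be even. Equation (13) holds on both half periods, with $k=\mathcal Gu+C_1$ bounded in $C^2$ and with $\omega$ and $\varepsilon\omega'$ bounded.

Test (13) with $U'$ on $[0,L]$ as before. Since $U'$ is even about $s$, we get

$$2k(s)=-3\varepsilon\int_0^LU\omega^2U'\,dx+\mathcal O(\varepsilon^2).$$

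By Lemma 5, every limit of $\omega(s+\varepsilon\xi)$ is a multiple of $T'$. As $\int_{\mathbb R}T\,(T')^3=0$, it follows that $k(s)=o(\varepsilon)$.

On the slow scale, (13) shows that $\omega\to-\frac12(\mathcal G\sigma_{x^{**}}+C_1)$ weak-$*$. Also $\mathcal G(U-\sigma_s)(s)=\mathcal O(\varepsilon^2)$, because the kernel is Lipschitz and $U-\sigma_s$ is odd about $s$ and exponentially localised. Inserting $u=\sigma_s+(U-\sigma_s)+\varepsilon\omega$ into $k(s)$ gives

$$M(L-2s)+C_1=\tfrac12\varepsilon J+o(\varepsilon),\qquad J:=\mathcal G(\mathcal G\sigma_{x^{**}}+C_1)(x^{**}).\tag{18}$$

To evaluate $J$, put $z=L-2x^{**}$ and

$$\beta_d(z)=\frac{\sinh(z/d)}{\sinh(L/d)},\qquad\dot\beta_d:=d\,\partial_d\beta_d=\beta_d\Big(\frac Ld\coth\frac Ld-\frac zd\coth\frac zd\Big).$$

The resolvent identities $G_d^2=G_d+\frac d2\partial_dG_d$ and $(D^2-1)G_1G_D=D^2G_D-G_1$, together with $C_1=-M(z)$, yield

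$$J=\tfrac12A_1^2\dot\beta_1+\tfrac12B_1^2\dot\beta_D+\frac{D^2+1}{D^2-1}A_1B_1(\beta_D-\beta_1).\tag{19}$$

**The shift is needed.** If $B_1=0$, $A_1\ne0$ and $z\ne0$, then $J\ne0$. In this case (18) rules out $s=x^{**}$.

**Double roots need not persist.** Fix $D$ and take $z=1$, $A_1=\beta_D'(1)$, $B_1=-\beta_1'(1)$ and $C_1=-M(1)$. Then $M'(1)=0$, and $M''(1)\ne0$ by section 5.1. So $x^{**}=(L-1)/2$ is a double root.

As $L\to\infty$, the first term of (19) is positive and of exact order $Le^{-L-2L/D}$. The second is positive, and the third is $\mathcal O(e^{-L-2L/D})$. Hence $J>0$ for large $L$.

Changing the signs of $A_1,B_1,C_1$ preserves $J$ and reverses the sign of $M+C_1$. For one of the two choices, $M(L-2s)+C_1\le0$ for all $s$ near $x^{**}$, which contradicts (18). For those parameters and small $\varepsilon$, no solution of the asserted form is associated with this root.
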